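\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\k{\Bbbk}
\def\one{\mathbbm{1}}
\def\id{\operatorname{id}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Ind{\operatorname{Ind}}
\def\gr{\operatorname{gr}}
\def\rep{\operatorname{rep}}
\def\Vect{\operatorname{Vec}}
\def\B{\mathscr{B}}
\def\C{\mathscr{C}}
\def\D{\mathscr{D}}
\def\M{\mathscr{M}}
\def\sS{\mathscr{S}}
\def\Z{\mathscr{Z}}
\def\Q{\mathrm{Q}}
\def\NA{\mathfrak{B}}
\def\Sym{\mathfrak{S}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
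\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Tensor categories with the Chevalley property]{Quivers and representation types of tensor categories with the Chevalley property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the quiver approach to coquasi-Hopf algebras with the dual Chevalley property to all tensor categories with the Chevalley property, integral or not. We prove that the nilpotent representations of a quiver carry a tensor structure with a prescribed semisimple part if and only if the quiver comes from a central ind-object, and we classify the graded structures. In characteristic $0$ we then classify, up to tensor equivalence and with no grading assumption, the finite tensor categories with the Chevalley property of finite or tame representation type. The non-semisimple ones correspond bijectively to pairs consisting of a fusion category and an object of its Drinfeld center of one of seven explicit types. As an application, every finite-dimensional coquasi-Hopf algebra with the dual Chevalley property that is not wild is twist equivalent to its associated graded coquasi-Hopf algebra.
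\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Drinfeld's quasi-Hopf algebras \cite{Dri90} and their duals, the coquasi-Hopf algebras, provide algebraic models for tensor categories. In the finite case they account exactly for the integral tensor categories, those in which all Frobenius-Perron dimensions are integers \cite[Proposition 6.1.14]{EGNO15}. Many natural examples, such as those built from quantum groups at roots of unity by semisimplification, are not integral.

A tensor category has the Chevalley property if its semisimple objects are closed under tensor products. Quivers are well suited to such categories. Cibils and Rosso \cite{CR02} determined which path coalgebras are graded Hopf algebras, and Huang \cite{Hua09} treated pointed coquasi-Hopf algebras. Yu \cite[Theorem 4.12]{Yu26} removed the pointedness: a modified generalized path coalgebra is a graded coquasi-Hopf algebra exactly when its coradical is a coquasi-Hopf algebra and its quiver is a generalized Hopf quiver, and the graded structures correspond to Yetter-Drinfeld modules. Yu and Zhen \cite{YZ26} have since extended the construction to cotensor coalgebras over arbitrary coquasi-Hopf algebras. All of these results concern graded structures on categories of comodules.

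The main application of quivers has been to representation type. The pointed case was studied by Huang, Liu and Ye \cite{HLY11,HLY15}, and coradically graded tame Hopf algebras by Yu and Liu \cite{YL24}. For integral categories with the Chevalley property, \cite[Theorem 5.15]{Yu26} describes finite representation type in terms of the associated graded coquasi-Hopf algebra. That paper leaves open both the determination of the liftings \cite[Remark 5.14]{Yu26} and the classification of the tame case. The liftings were known over cyclic groups of prime order \cite{EG06} and of order prime to $210$ \cite{Ang10}.

In this paper, we remove the integrality assumption and solve these two problems. We first prove the theorem on generalized Hopf quivers over an arbitrary semisimple tensor category $\sS$, in any characteristic and with infinite multiplicities allowed; see Theorem \ref{thm:quiver}. It attaches to each tensor category $\C$ with the Chevalley property a central object over its semisimple part $\sS$, and shows that this object classifies the graded tensor structures on the representations of the Ext quiver. The Chevalley property cannot be omitted; see Example \ref{ex:nonChev}.

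Our main result, Theorem \ref{thm:main}, says that in characteristic $0$ this central object is a complete invariant of finite tensor categories that are not wild, whether graded or not. More precisely, \emph{the non-semisimple finite tensor categories with the Chevalley property of finite or tame representation type are exactly the categories of modules in $\sS$ over a Nichols algebra $\NA(V)$, where $\sS$ is a fusion category and $V\in\Z(\sS)$ is of one of the seven types in Table \ref{table}. The category determines the pair $(\sS,V)$.} Three types are representation-finite and four are tame. In particular, the coquasi-Hopf algebras in question have no liftings beyond twists; see Corollary \ref{cor:coquasi}. Five of the seven types have no pointed counterpart. Two of these are representation-finite but not Nakayama, so \cite[Corollary 5.10]{Yu26} does not extend to non-integral categories. Another is integral and gives tame coquasi-Hopf algebras with a $6$-dimensional Nichols algebra; see Example \ref{ex:existence}.

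Several ingredients have precedents. Section \ref{section4} is a categorical version of the reduction to connected coquasi-bialgebras and the cohomological criterion of \cite{ABM12,AAM17}. It uses reconstruction as in \cite{BLV11} and removes the associator degree by degree as in \cite{EG06}. Our trace computation for Hecke algebras follows Wenzl \cite{Wen88}. The role of the Frobenius-Perron dimension $2$ is familiar from fusion quivers \cite{EH24}, and preprojective algebras arise from module categories as in \cite{EO04}. Creutzig and Lentner \cite{CL26} computed a Nichols algebra of the shape (F2) in Table \ref{table} and showed that it has no deformations as a Hopf algebra. Li \cite{Li26} proved generation in degree one in several non-integral categories.

The organization of this paper is as follows. Section \ref{section2} collects background. Section \ref{section3} treats generalized Hopf quivers. In Section \ref{section4}, we describe finite tensor categories with the Chevalley property by quasi-bialgebras in the center and give a criterion for the absence of liftings. Section \ref{section5} studies Nichols algebras of objects of Frobenius-Perron dimension at most $2$. Section \ref{section6} contains the classification.

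\section{Tensor categories and braided Hopf algebras}\label{section2}
The field $\k$ is algebraically closed. It has \textit{characteristic $0$}, except in Section \ref{section3} and where we say otherwise. We follow \cite{EGNO15} for tensor categories and suppress associativity constraints.

\subsection{Fusion categories}
If $\C$ has the Chevalley property, its semisimple objects form a tensor subcategory $\sS$, the \textit{semisimple part} of $\C$. We write $\Z(\sS)$ for the Drinfeld center and $|X|$ for the Frobenius-Perron dimension of $X$.

We use the following facts about fusion categories \cite{ENO05,EGNO15}. The center is a fusion category, and categories of module functors between finite semisimple module categories are semisimple. The number $|X|$ bounds the absolute values of its Galois conjugates. If $X\neq0$ and $|X|<2$, then $X$ is simple and $|X|=2\cos(\pi/h)$ for an integer $h\geq3$. If $|X|$ is an integer, so are the dimensions of all summands of $X$. In a ribbon fusion category, twists are roots of unity and simple objects have nonzero categorical dimension.

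Let $\B$ be a braided fusion category and $V\in\B$. We write $\langle V\rangle$ for the fusion subcategory generated by $V$. We put $c=c_{V,V}$ and let $c_i$ be $c$ acting on the factors $i,i+1$ of $V^{\otimes n}$. For $g$ invertible and $X$ simple, $M(g,X)$ is the scalar $c_{X,g}c_{g,X}$. It is multiplicative in $g$, and it equals $M(g,X)M(g,X')$ on every summand of $X\otimes X'$.

Let $\Gamma$ be a group of invertible objects with $c_{g,g}=1$ for all $g\in\Gamma$. \textit{De-equivariantization} by $\Gamma$ \cite[Section 8.23]{EGNO15} is a tensor functor $X\mapsto\overline X$ to a fusion category, with
$$\Hom(\overline X,\overline{X'})=\bigoplus_{g\in\Gamma}\Hom(X,X'\otimes g).$$
It is braided if $\Gamma$ centralizes $\B$. If $X$ is simple with cyclic stabilizer of order $p$, then $\overline X$ is a sum of $p$ non-isomorphic simple objects. The dual group of $\Gamma$ acts by tensor autoequivalences and permutes these transitively.

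\subsection{Nichols algebras}
The tensor algebra $T(V)$ is a graded Hopf algebra in which $V$ is primitive. A \textit{pre-Nichols algebra} of $V$ is a graded quotient Hopf algebra $B=\bigoplus B_n$ with $B_1=V$. It is \textit{finite} if almost all $B_n$ vanish, and its Hilbert series is $h(t)=\sum|B_n|t^n$. The kernel of a surjection of pre-Nichols algebras is primitive in its lowest degree. In particular, quadratic relations lie in $\ker(1+c)$.

The \textit{Nichols algebra} $\NA(V)$ is the smallest pre-Nichols algebra, and the only one without primitives in degrees $\geq2$. Its $n$-th component is the image of the quantum symmetrizer $\Sym_n\in\End(V^{\otimes n})$. The dual of the coalgebra $\NA(V)$ is the algebra $\NA(V^*)$. See, for example, \cite{Li26}.

\begin{lemma}\label{lem:finite}
Let $B$ be a finite pre-Nichols algebra with top degree $m$.
\begin{itemize}
\item[(1)] $B_m$ is invertible and the products $B_i\otimes B_{m-i}\to B_m$ are perfect pairings.
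\item[(2)] $B$ has no invertible primitive subobject $L$ with $c_{L,L}=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) is the Frobenius property of Hopf algebras in braided categories \cite{Tak99}, since $B_m$ consists of integrals. In (2), $\Sym_n=n!$ on $L^{\otimes n}$. So $T(L)=\NA(L)$ would embed in $B$.
\end{proof}

We write $\Tor_i(B)=\Tor_i^B(\one,\one)\in\B$. The minimal free resolution of $\one$ has terms $B\otimes\Tor_i(B)$, and $\Tor_2(B)$ is the object of minimal relations.

\subsection{Representation types}
For an algebra $A$ in a fusion category $\B$ and a left $\B$-module category $\M$, let ${}_A\M$ be the category of $A$-modules in $\M$.

\begin{lemma}\label{lem:transfer}
The representation type of ${}_A\M$ is the same for all nonzero finite semisimple module categories $\M$. We call it the representation type of $A$. It is preserved by tensor functors between fusion categories.
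\end{lemma}
\begin{proof}
Given $\M$ and $\M'$, take a direct sum $G:\M\to\M'$ of module functors such that neither $G$ nor its right adjoint $G'$ kills a nonzero object. The unit is then monic and the counit is epic, so both split as morphisms of module functors. The functors $G,G'$ induce exact functors between ${}_A\M$ and ${}_A\M'$ that preserve free modules, hence projectives. So the underlying finite-dimensional algebras are separably equivalent, and they have the same type by \cite[Theorem 6]{Pea17}. Finally, a tensor functor makes its target a module category.
\end{proof}

We use the following known results.
\begin{itemize}
\item[(R1)] Nakayama algebras are of finite type. So are radical square zero algebras whose separated quiver is a union of Dynkin diagrams \cite{ARS95}.
\item[(R2)] The algebra $\k\langle x,y\rangle/(x^2,y^2,(xy)^m+(-1)^m(yx)^m)$ is tame for $m\geq1$, and $\k[x,y]/(x^2,xy^2,y^3)$ is wild \cite{Rin75}.
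\item[(R3)] The preprojective algebra of type $A_4$ is of finite type, and those of types $A_5$ and $D_4$ are tame \cite[Proposition 3.3]{GLS05}.
\item[(R4)] Orbit algebras of the repetitive category of a tubular algebra by an admissible infinite cyclic group are tame \cite{Sko89}. This covers the twisted trivial extensions of canonical algebras of type $(2,2,2,2)$. It also covers the algebras $A_1(\mu)$, $\mu\neq0,1$, of \cite{BS03}. These have arrows $a:1\to2$, $a^*:2\to1$, $b:3\to2$, $b^*:2\to3$ and, with $x=a^*a$ and $y=b^*b$, relations
$$ax=ay,\quad xa^*=ya^*,\quad bx=\mu by,\quad xb^*=\mu yb^*.$$
\item[(R5)] If an algebra is not wild, its $e$-dimensional modules lie in finitely many families with at most $e$ parameters. Hence, if a variety of dimension $g$ parametrizes $e$-dimensional modules and each isomorphism class in it has dimension at most $f$, then $g-f\leq e$; see \cite{Gei95}.
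\end{itemize}

\section{Generalized Hopf quivers}\label{section3}
In this section $\k$ has any characteristic, and $\sS$ is any semisimple tensor category, with simple objects $\{X_i\}_{i\in I}$. Let $\Z(\Ind\sS)$ be the category of ind-objects equipped with a half-braiding with the objects of $\sS$.

\begin{definition}
For $E\in\Z(\Ind\sS)$, let $\Q(E)$ be the quiver with vertex set $I$ and $\dim\Hom(X_i,E\otimes X_j)$ arrows from $i$ to $j$. We call such quivers generalized Hopf quivers over $\sS$.
\end{definition}

Any quiver $\Q$ on $I$ defines a linear functor $T:\sS\to\Ind\sS$, for which the arrows $i\to j$ form a basis of $\Hom(X_i,TX_j)$. Let $\rep\Q$ be the category of pairs $(M,\rho_M)$, where $M\in\sS$ and $\rho_M:M\to TM$ is nilpotent, that is, zero on the layers of a finite filtration by subobjects. This is the category of finite-dimensional comodules over the path coalgebra of $\Q$, and it contains $\sS$ as the pairs $(X,0)$. We call a tensor structure on $\rep\Q$ \textit{graded} if the forgetful functor to $\sS$ and the functors $(M,\rho)\mapsto(M,t\rho)$, $t\in\k^\times$, are strictly monoidal.

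A \textit{bimodule structure} on $T$ is a pair of natural morphisms
$$r:TX\otimes Y\to T(X\otimes Y),\qquad l:X\otimes TY\to T(X\otimes Y)$$
satisfying the unit and associativity axioms of a bimodule functor. Since $\sS$ is rigid, $r$ and $l$ are automatically invertible \cite[Lemma 2.10]{DSS19}. So a bimodule structure amounts to an isomorphism $T\cong E\otimes-$, where $E=T\one$ has the half-braiding $l^{-1}r$.

\begin{theorem}\label{thm:quiver}
For a quiver $\Q$ with vertex set $I$, the following are equivalent:
\begin{itemize}
\item[(1)] $\Q$ is the Ext quiver of a tensor category with the Chevalley property and semisimple part $\sS$;
\item[(2)] $\rep\Q$ admits a tensor category structure with semisimple part $\sS$;
\item[(3)] $\rep\Q$ admits a graded tensor category structure;
\item[(4)] $\Q$ is a generalized Hopf quiver over $\sS$.
\end{itemize}
Moreover, the graded structures, up to linear changes of the arrows, correspond bijectively to the isomorphism classes of $E\in\Z(\Ind\sS)$ with $\Q(E)=\Q$.
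\end{theorem}
\begin{proof}
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear. Assume (1), so that $\Hom(X,TY)=\Ext^1(X,Y)$ for $X,Y\in\sS$. Tensoring extensions with $Z\in\sS$ gives natural maps from $\Ext^1(X,Y)$ to $\Ext^1(X\otimes Z,Y\otimes Z)$ and to $\Ext^1(Z\otimes X,Z\otimes Y)$. By the Yoneda lemma they come from morphisms $r$ and $l$. These form a bimodule structure because the tensor product is associative and unital. This proves (4).

Assume (4), and let $(l,r)$ be a bimodule structure on $T$. Put
\begin{equation}\label{eq:leibniz}
\rho_{M\otimes N}=r(\rho_M\otimes\id)+l(\id\otimes\rho_N).
\end{equation}
The product filtration shows that this is nilpotent. The bimodule axioms say exactly that the constraints of $\sS$ are morphisms in $\rep\Q$.

It remains to construct duals. For $f:M\to N$ in $\sS$ put $\partial f=\rho_Nf-T(f)\rho_M$. Then
$$\partial(gf)=(\partial g)f+T(g)\partial f,\qquad\partial(f\otimes\id)=r(\partial f\otimes\id),\qquad\partial(\id\otimes f)=l(\id\otimes\partial f).$$
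Since $r$ is invertible, $\rho\mapsto T(\mathrm{ev})r(\rho\otimes\id)$ is a bijection from $\Hom(M^*,TM^*)$ to $\Hom(M^*\otimes M,T\one)$. So there is a unique $\rho_{M^*}$ with $\partial\,\mathrm{ev}=0$, and it vanishes on the layers of the dual filtration. Applying $\partial$ to $(\id\otimes\mathrm{ev})(\mathrm{coev}\otimes\id)=\id$ gives $T(\id\otimes\mathrm{ev})r(\partial\,\mathrm{coev}\otimes\id)=0$. Hence $\partial\,\mathrm{coev}=0$. Right duals are obtained in the same way from $l$. This proves (3).

Finally, take any graded structure. The objects of $\rep\Q$ are comodules over the comonad $\bigoplus_nT^n$, with coaction given by the iterates $\rho^{(n)}$. By the Yoneda lemma applied to cofree comodules, the natural morphism $\rho_{M\otimes N}$ is uniquely a sum $\sum f_{ij}(\rho_M^{(i)}\otimes\rho_N^{(j)})$, with natural $f_{ij}:T^iX\otimes T^jY\to T(X\otimes Y)$. Rescaling gives $t^{i+j}f_{ij}=tf_{ij}$ for all $t$, so only $f_{10}$ and $f_{01}$ survive. Thus the structure has the form \eqref{eq:leibniz} for a unique bimodule structure on $T$. Linear changes of the arrows are the automorphisms of $T$, and the last assertion follows.
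\end{proof}

\begin{remark}\rm
Let $\sS$ be the comodule category of a cosemisimple coquasi-Hopf algebra with simple subcoalgebras $\mathcal S$. Then $\rep\Q$ is the comodule category of the coalgebra $\k(\Q,\mathcal S)$ of \cite{Yu26}, and $\Z(\Ind\sS)$ consists of Yetter-Drinfeld modules. In this case Theorem \ref{thm:quiver} is the categorical form of \cite[Theorem 4.12]{Yu26}.
\end{remark}

\begin{example}\label{ex:nonChev}\rm
Without the Chevalley property the criterion fails. Let $\operatorname{char}\k=2$ and $G=\mathbb Z/3\rtimes\mathbb Z_2$, where the $2$-adic integers act through inversion. The completed group algebra is $\k[[t]]\times M_2(\k[[t]])$. So the Hopf algebra of locally constant functions on $G$ is $\k(\Q,\{\k,M_2(\k)^*\})$, where $\Q$ has two vertices with one loop each. But $\k\oplus M_2(\k)^*$ is not a coquasi-Hopf algebra, since a fusion rule $X^2=1+nX$ would give $4=1+2n$.
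\end{example}

\section{Local quasi-bialgebras and liftings}\label{section4}
In this section $\C$ is a finite tensor category with the Chevalley property, $\sS$ is its semisimple part, and $\Z=\Z(\sS)$.

\subsection{Reconstruction}
By a \textit{local quasi-bialgebra} in $\Z$ we mean an augmented algebra $A$ with nilpotent augmentation ideal $J$, together with an algebra morphism $\Delta:A\to A\otimes A$ and an associator $\Phi:\one\to A^{\otimes3}$. We require Drinfeld's axioms, with $\Phi-1$ factoring through $J^{\otimes3}$. Associators and twists are morphisms from $\one$, so the usual formulas for them apply unchanged. The category ${}_A\sS$ is monoidal, and twisting does not change it up to equivalence.

\begin{proposition}\label{prop:reconstruction}
There is a local quasi-bialgebra $A$ in $\Z$ such that $\C$ is tensor equivalent to ${}_A\sS$.
\end{proposition}
\begin{proof}
Let $\D$ be the category of objects of $\C$ equipped with a half-braiding with $\sS$. It is a finite tensor category, and simple objects of $\Z$ remain simple in it. The forgetful functor $\D\to\C$ has the exact right adjoint $M\mapsto\bigoplus_iX_i\otimes M\otimes X_i^*$, so it preserves projectives. Let $p:P\to\one$ be the projective cover in $\D$.

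The $\sS$-bimodule functor $P\otimes-:\sS\to\C$ takes projective values. Its right adjoint $F$ is therefore an exact bimodule functor. For simple $Y\in\Z$,
$$\Hom_\Z(Y,F\one)=\Hom_\D(P\otimes Y,\one)=\Hom_\D(P,Y^*).$$
This is $\k$ for $Y=\one$ and $0$ otherwise. As $\Z$ is semisimple, $p$ induces $\id_\sS\cong F|_\sS$. So $F$ is faithful, hence monadic. Its monad is a bimodule functor, so it is $A\otimes-$ for an algebra $A=FP$ in $\Z$, and $\C\simeq{}_A\sS$. The morphism $Fp$ is an augmentation. Its kernel $J$ kills all simple modules, so it is nilpotent.

The morphism $(p\otimes\id,\id\otimes p):P\otimes P\to P\times_{\one}P$ is epic. Lifting the diagonal gives $\delta:P\to P\otimes P$ in $\D$ with $(p\otimes\id)\delta=(\id\otimes p)\delta=\id$. By adjunction, $\delta$ and the half-braiding of $P$ give a natural morphism
$$\mu:FM\otimes FN\to F(M\otimes N).$$
It is compatible with inserting objects of $\sS$ on the left, in the middle and on the right. If $M$ or $N$ lies in $\sS$, then $\mu$ is the bimodule constraint of $F$. By exactness and induction on length, $\mu$ is always invertible.

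Let $Y\in\Z$. Consider natural morphisms
$$Y\otimes FM_1\otimes\cdots\otimes FM_n\to FM_1\otimes\cdots\otimes FM_n$$
compatible with inserting objects of $\sS$. Every module is a quotient of some $P\otimes X$. So such a morphism is determined by its value at $M_i=P$ composed with the units, which is a morphism $Y\to A^{\otimes n}$ in $\Z$. Conversely, every such morphism acts in this way, and composition corresponds to multiplication in the braided tensor product algebra. Transporting the action of $A$ on $F(M\otimes N)$ along $\mu$ now gives $\Delta$, and transporting the associativity constraint gives $\Phi$. Drinfeld's axioms express the $A$-linearity of this constraint and the pentagon. The normalizations follow from the description of $\mu$ when an argument lies in $\sS$.
\end{proof}

We put
$$V=J/J^2\in\Z,\qquad a_n=|J^n/J^{n+1}|.$$
The associated graded $\gr A$ is a finite pre-Nichols algebra of $V$. The numbers $a_n$ are the dimensions of the radical layers of the projective cover of $\one$ in $\C$. For $X,Y\in\sS$ we have $\Ext^1(X,Y)=\Hom(V\otimes X,Y)$, compatibly with tensoring by $\sS$. So $V$ is dual to the object $E$ in the proof of Theorem \ref{thm:quiver}, and the pair $(\sS,V)$ depends only on $\C$.

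Conversely, let $B$ be a finite pre-Nichols algebra of $V\in\Z(\sS)$. Then ${}_B\sS$ is a finite tensor category \cite{BLV11}, with the Chevalley property and invariant $(\sS,V)$.

\subsection{A criterion for the absence of liftings}
\begin{proposition}\label{prop:rigid}
Suppose that $\gr A=\NA(V)$ and
$$\Hom_\Z\big(V^*,\Tor_2(\NA(V^*))\big)=0=\Hom_\Z\big(\one,\Tor_3(\NA(V^*))\big).$$
Then $\C$ is tensor equivalent to ${}_{\NA(V)}\sS$.
\end{proposition}
\begin{proof}
Put $B=\NA(V)$, and let $H^i$ be the cohomology of the reduced cobar complex of $B$. It is dual to $\Tor_i(\NA(V^*))$, so $\Hom(V,H^2)=0=\Hom(\one,H^3)$. We filter the tensor powers of $A$ by total $J$-adic degree. Since $\Z$ is semisimple, morphisms into graded pieces can be lifted.

Suppose $\Phi\neq1$. By the pentagon, the leading term of $\Phi-1$ is a $3$-cocycle $\one\to B_+^{\otimes3}$. It is therefore the coboundary of a morphism $\one\to B_+^{\otimes2}$ of the same degree. Lift this to $f:\one\to J^{\otimes2}$. Twisting by $1\pm f$, with the appropriate sign, raises the degree of $\Phi-1$ and does not change $\gr A$. As $J$ is nilpotent, we reach $\Phi=1$.

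Next choose a section $\iota:V\to J$ of $J\to V$. If $\iota$ is not primitive, the leading term of $\Delta\iota-\iota\otimes1-1\otimes\iota$ has some degree $n\geq2$. It is a $2$-cocycle by coassociativity, so it is the reduced coproduct of a morphism $V\to B_n$. Subtracting a lift of this morphism from $\iota$ raises $n$. So we may assume that $\iota$ is primitive. It then extends to a surjection of bialgebras $\pi:T(V)\to A$.

Let $I$ be the kernel of $T(V)\to B$. If $\pi$ kills $I$ in degrees below $n$, then $\pi(I_n)$ is primitive and lies in $J^2$. Were it nonzero, its leading term would be a primitive of $B$ of degree at least $2$. So $\pi(I)=0$ by induction. The resulting surjection $B\to A$ is an isomorphism because $|B|=|A|$.
\end{proof}

\section{Nichols algebras of small objects}\label{section5}
In this section $V$ is a nonzero object of a braided fusion category $\B$, and $d=|V|\leq2$.

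\subsection{Objects of dimension at most two}
\begin{lemma}\label{lem:positive}
Let $V$ be simple. There are a ribbon fusion category $\widetilde\B$ generated by a simple object $\widetilde V$, and a braided tensor functor $\widetilde\B\to\B$ sending $\widetilde V$ to $V$, such that:
\begin{itemize}
\item[(1)] simple objects have simple images, and simple objects with isomorphic images have the same twist up to sign;
\item[(2)] for a suitable embedding of the algebraic numbers of $\k$ into $\mathbb C$, we have $\dim X=|X|$ for all $X\in\widetilde\B$.
\end{itemize}
\end{lemma}
\begin{proof}
If $d=2$, then $\langle V\rangle$ is integral. We take $\widetilde\B=\langle V\rangle$ with its canonical spherical structure \cite[Propositions 9.5.1 and 9.6.5]{EGNO15}.

Let $d=2\cos(\pi/h)<2$. In the sphericalization of $\B$ \cite[Section 7.21]{EGNO15}, each simple object has two lifts, with opposite dimensions and twists. Let $\widetilde V$ be a lift of $V$, and put $D=\dim\widetilde V$. Form the bipartite graph on two copies of the set of simple objects, with $[\widetilde V\otimes X:X']$ edges from $X$ to $X'$. The Frobenius-Perron dimensions form a positive eigenvector with eigenvalue $d$, so each component is a Dynkin diagram with Coxeter number $h$. The categorical dimensions form an eigenvector without zero entries. Its eigenvalue is $D=2\cos(\pi e/h)$ for an exponent $e$ of the component.

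Suppose $\gcd(e,h)>1$, and put $r=h/\gcd(e,h)$. Along a leg, starting from its end, the entries are proportional to $\sin(j\pi e/h)$, so the $r$-th entry would vanish. But the longest leg, including the branch vertex, has at least $r$ vertices. Indeed, $r\leq h-1$ in type $A$, $r\leq n-2$ in type $D_n$, $r=3$ in type $E_6$ and $r=2$ in type $E_7$, while type $E_8$ has no such exponent. So $\gcd(e,h)=1$, and $D^2$ is conjugate to $d^2$.

Choose the embedding and the lift so that $D=d$. Then $\dim X/|X|$ is constant on each component. By induction on $n$, it equals $1$ on all summands of $\widetilde V^{\otimes n}$. We take $\widetilde\B=\langle\widetilde V\rangle$.
\end{proof}

Below, traces and twists are computed in $\widetilde\B$, and $\theta$ is the twist of $\widetilde V$. The right partial traces of $\id$, $c$ and $c^{-1}$ are $d$, $\theta$ and $\theta^{-1}$. In particular, $c$ is not a scalar if $d>1$. If $g$ is invertible, $X$ is simple and $g\otimes X\cong X$, then comparing twists gives
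\begin{equation}\label{eq:stab}
c_{g,g}=\theta_g=M(g,X)^{-1}.
\end{equation}

We say that $V$ \textit{splits} if some braided tensor functor from $\langle V\rangle$ to a braided fusion category sends $V$ to a sum $x\oplus y$ of two invertible objects.

\begin{lemma}\label{lem:split}
Suppose that $d>1$ and $V$ does not split. Then $V$ is simple, $V\otimes V$ is a sum of two non-isomorphic simple objects, and $c^2\neq\id$.
\end{lemma}
\begin{proof}
A non-simple $V$ is already a sum of two invertible objects. If $c^2=\id$, then $\langle V\rangle$ is symmetric, and $V$ splits by Deligne's theorem \cite[Section 9.9]{EGNO15}. Since $\End(V\otimes V)$ and $\End(V\otimes V^*)$ have the same dimension, it remains to show that a simple $V$ splits if $V\otimes V^*$ has length at least $3$.

The invertible summands of $V\otimes V^*$ form the stabilizer $G$ of $V$. There is at most one other summand. Indeed, two of them would force $d^2=1+2\sqrt2$. This number has a negative conjugate, whereas $d^2$ is an eigenvalue of a positive semidefinite integer matrix.

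By \eqref{eq:stab}, $g\mapsto c_{g,g}=M(g,V)^{-1}$ is a character of $G$. We have $M(g,X)=1$ for each summand $X$ of $V\otimes V^*$. Taking $X=g$ shows that the character has values $\pm1$. If there is no non-invertible summand, then $G$ has order at least $3$, so the character has nontrivial kernel. If there is one, $W$ say, then $G\neq1$ fixes $W$, and the character is trivial by \eqref{eq:stab}.

In both cases some $g\in G$ of prime order $p$ has $c_{g,g}=M(g,V)=1$. De-equivariantizing $\langle V\rangle$ by $g$ is a braided functor that breaks $V$ into $p$ summands. As $d\leq2$, we have $p=2$, and $V$ splits.
\end{proof}

\subsection{Quadratic and cubic relations}
We say that $V$ is of \textit{Hecke type} if $V$ is simple, $1<d\leq2$, and $V\otimes V=Y\oplus Z$ with $Y\not\cong Z$ simple, $c|_Z=-1$ and $c|_Y=q\neq1$. Then $q$ is a root of unity, and we denote its order by $\ell$.

\begin{lemma}\label{lem:Hecke}
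Let $V$ be of Hecke type. Then $\NA(V)=T(V)/(Z)$ is finite, $\ell\geq4$, $\theta^2\neq1$, and one of the following holds:
\begin{itemize}
\item[(i)] $d=2\cos(\pi/\ell)$, $Y$ is invertible, and $h(t)=1+dt+t^2$;
\item[(ii)] $d=2\cos(\pi/\ell)$, $Z$ is invertible, and $h(t)(1-dt+t^2)=1+t^\ell$;
\item[(iii)] $d=2$, $\ell=6$, and $h(t)=1+2t+2t^2+t^3$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $(n)=1+q+\cdots+q^{n-1}$. The relation $(c-q)(c+1)=0$ gives $\Sym_nc_i=q\Sym_n$ and $\Sym_n^2=(n)!\,\Sym_n$. Since
$$\Sym_{n+1}=\Sym_n(1+c_n+c_nc_{n-1}+\cdots+c_n\cdots c_1),$$
the partial trace of $\Sym_{n+1}$ is $(d+\theta(n))\Sym_n$. Hence $\operatorname{Tr}\Sym_n=\prod_{j<n}(d+\theta(j))$.

Now $\Sym_\ell$ is nilpotent, so its trace is $0$. Thus $d=-\theta(m)$ for some $0\leq m<\ell$. As $d>1$, we have $2\leq m\leq\ell-2$. Taking the partial trace of $c-qc^{-1}=q-1$ gives $\theta-q\theta^{-1}=(q-1)d=-\theta(q^m-1)$. So $\theta^2=q^{1-m}\neq1$.

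For $n<\ell$, the morphism $\Sym_n/(n)!$ is an idempotent with kernel $\sum_i\operatorname{im}(c_i-q)$. So $\NA(V)$ and $T(V)/(Z)$ agree in these degrees. Using $d+\theta(j)=-\theta q^j(m-j)$ and Lemma \ref{lem:positive} (2), we get
$$|\NA(V)_n|=\Big|\binom mn_q\Big|\qquad(n<\ell).$$
This vanishes for $n=m+1<\ell$. So the two algebras coincide and have top degree $m$.

The number $d^2=(m)_q(m)_{q^{-1}}$ bounds its conjugates, so
$$2\geq d\geq\frac{\sin(m\pi/\ell)}{\sin(\pi/\ell)}.$$
If $3\leq m\leq\ell-3$, the right side is at least $1+2\cos(2\pi/\ell)$. This forces $(\ell,m)=(6,3)$, which is (iii). Otherwise $m=2$ or $m=\ell-2$. Then $|1+q|=d\geq2\cos(\pi/\ell)$, so $q=e^{\pm2\pi\mathrm i/\ell}$ and $d=2\cos(\pi/\ell)$. The case $m=2$ is (i). For $m=\ell-2$ we get $|\NA(V)_n|=\sin((n+1)\pi/\ell)/\sin(\pi/\ell)$. In particular $|Y|=d^2-1$, and (ii) follows.
\end{proof}

Now let $d=\sqrt2$. By Lemma \ref{lem:split}, $V\otimes V=\delta\oplus\delta'$ with $\delta\not\cong\delta'$ invertible. We call $V$ \textit{cubic} if the product of the two eigenvalues of $c$ is $-1$.

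\begin{lemma}\label{lem:cubic}
Let $d=\sqrt2$, and let $B$ be a pre-Nichols algebra of $V$ with $B_2=V^{\otimes2}$ and $B_3\neq V^{\otimes3}$. Such a $B$ exists if and only if $V$ is cubic. In that case:
\begin{itemize}
\item[(1)] $-1$ is not an eigenvalue of $c$, and $M(\delta,V)$, $M(\delta',V)$ have order $4$;
\item[(2)] $B=\NA(V)=T(V)/(R)$ for a simple $R\subset V^{\otimes3}$, and $h(t)=1+dt+2t^2+dt^3+t^4$;
\item[(3)] $B_4$ and $(R\otimes V)\cap(V\otimes R)$ are isomorphic to summands of $\delta^{\otimes2}\oplus\delta'^{\otimes2}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $e$ be the projection onto $\delta$, and put $s=2e-1$. Since $\delta\otimes V$ is simple, $e_1e_2e_1$ is a multiple of $e_1$. Taking traces shows that the multiple is $d^{-2}=1/2$. The same holds with $1-e_1$ in place of $e_1$, so $s_1s_2=-s_2s_1$. Writing $c=p+p's$ with $p'\neq0$, the braid relation gives $p'^2=-p^2$. Thus
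$$c_i=p(1+u_i),\qquad u_i^2=-1,\qquad u_iu_{i+1}=-u_{i+1}u_i,$$
where $u$ has opposite eigenvalues $\pm\mathrm i$ on $\delta$ and $\delta'$. The elements $u_1,u_2$ generate $\End(V^{\otimes3})\cong M_2(\k)$, and $V$ is cubic if and only if $2p^2=-1$. Direct computation gives
\begin{gather*}
w_i:=c_ic_{i+1}c_i=2p^3(u_i+u_{i+1}),\qquad w_i^2=-8p^6,\\
\det(1+c_1+c_1c_2)=(1+2p^2)(1+2p+2p^2).
\end{gather*}

The cubic relations $R$ of $B$ are primitive. So they are killed by $1+c_1+c_1c_2$ and by $1+c_2+c_2c_1$. Multiplying the second operator by $c_1$ and subtracting the first gives $w_1=1$ on $R$. Hence $8p^6=-1$, and the determinant vanishes. The roots of $1+2p+2p^2$ have $2p^2=\pm\mathrm i$, so we must have $2p^2=-1$.

Conversely, let $2p^2=-1$. The eigenvalues of $c$ are then primitive eighth roots of unity, so $1+c$ is invertible, while $\Sym_3=(1+c_2)(1+c_1+c_1c_2)$ is not. So $\NA(V)$ satisfies the hypotheses. Also $1=w_1^2=c_1^2(c_2c_1^2c_2)$. Hence $M(\delta,V)$ and $M(\delta',V)$ are the inverse squares of the eigenvalues of $c$, which proves (1).

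The involution $w_1$ has trace zero in $M_2(\k)$, so $R=\ker(w_1-1)$ is simple. Put $U=T(V)/(R)$, a pre-Nichols algebra. The projection $f:V^{\otimes n}\to U_n$ satisfies $fw_i=-f$ for all $i$, hence $fu_i=fu_{i+2}$. For $n=5$ this gives $fu_1u_3=-f=fu_2u_4$. But $u_1u_3$ and $u_2u_4$ anticommute, so $U_5=0$.

By Lemma \ref{lem:finite} (1), every pre-Nichols quotient of $U$ with second component $V^{\otimes2}$ has a palindromic Hilbert series of degree at most $4$. This series must be $1+dt+2t^2+dt^3+t^4$, and (2) follows. Finally, $u_1=u_3$ on both objects in (3), and $\ker(u_1-u_3)=\delta^{\otimes2}\oplus\delta'^{\otimes2}$.
\end{proof}

\subsection{The seven types}
\begin{definition}
An object $V$ of a braided fusion category is small if it satisfies one of the conditions in Table \ref{table}.
\end{definition}

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
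Type & Condition on $V$, with $d=|V|$ & Hilbert series of $\NA(V)$\\ \hline
(F1) & invertible, $c$ of order $N\geq2$ & $1+t+\cdots+t^{N-1}$\\
(F2) & Hecke type, $|Y|=1$ & $1+dt+t^2$\\
(F3) & Hecke type, $d=|Y|=(1+\sqrt5)/2$ & $1+dt+dt^2+t^3$\\ \hline
(T1) & splits as $x\oplus y$, $c_{x,x}=c_{y,y}=-1$ & $(1+t)(1+t+\cdots+t^{2m-1})$\\
(T2) & Hecke type, $d=\sqrt3$, $|Y|=2$ & $1+dt+2t^2+dt^3+t^4$\\
(T3) & Hecke type, $d=|Y|=2$ & $1+2t+2t^2+t^3$\\
(T4) & cubic, $d=\sqrt2$ & $1+dt+2t^2+dt^3+t^4$
\end{tabular}
\medskip
\caption{Small objects. In (T1), $m$ is the order of $M(x,y)$.}\label{table}
\end{table}

By Lemma \ref{lem:Hecke}, an object of Hecke type is small exactly when $|Y|\leq2$. Type (F2) is case (i) of that lemma, types (F3) and (T2) are case (ii) with $\ell=5$ and $\ell=6$, and type (T3) is case (iii). The dual of a small object is small.

Suppose that $V$ splits as $x\oplus y$. Give $\Vect_{(\mathbb Z/n)^2}$, for suitable $n$, the braiding with matrix
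$$q_{11}=c_{x,x},\qquad q_{22}=c_{y,y},\qquad q_{12}=M(x,y),\qquad q_{21}=1.$$
By \cite[Section 8.4]{EGNO15}, it has a braided tensor functor to $\langle x\oplus y\rangle$ sending the two generators to $x$ and $y$. So we may compute with an ordinary braiding of diagonal type. By Lemma \ref{lem:transfer}, this does not affect representation types. In type (T1), the Nichols algebra is the well-known algebra of dimension $4m$ \cite{AA17}
\begin{equation}\label{eq:dihedral}
\k\langle x,y\rangle/(x^2,\ y^2,\ (xy)^m+(-1)^m(yx)^m).
\end{equation}
Each of the three relations has self-braiding $1$.

\begin{proposition}\label{prop:small}
Let $B$ be a finite pre-Nichols algebra of $V$ with $|B_n|\leq2$ for $n\leq3$. If $V$ is small, then $B=\NA(V)$. Otherwise, $B/B_{\geq3}$ is wild.
\end{proposition}
\begin{proof}
Let $V$ be invertible. By Lemma \ref{lem:finite} (2), $c\neq1$, so $V$ has type (F1). The only relation of $\NA(V)$ is $V^{\otimes N}$. It is primitive with self-braiding $1$, so it holds in $B$.

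Let $V$ have type (T1). The same lemma shows first that $x^2$ and $y^2$ vanish in $B$. The last relation of \eqref{eq:dihedral} is then primitive, so it vanishes too.

Let $V$ split but not have type (T1). The object $\ker(1+c)$ is the sum of $x^2$ if $q_{11}=-1$, of $y^2$ if $q_{22}=-1$, and of $xy-yx$ if $q_{12}=1$. Since $|B_2|\leq2$, at least two of these are relations of $B$. Up to symmetry they are $x^2$ and $xy-yx$. So $B/B_{\geq3}$ has the type of $\k[x,y]/(x^2,xy^2,y^3)$, which is wild by (R2). The eigenvalues of $c$ are here $\pm1$ and $q_{22}$, with $-1$ and $1$ both occurring. So $V$ is not of Hecke type, and it is not small.

In the remaining case Lemma \ref{lem:split} applies. If $B_2\neq V^{\otimes2}$, then $V$ is of Hecke type with $B_2=Y$. So $V$ is small, and $B=\NA(V)$ by Lemma \ref{lem:Hecke}. If $B_2=V^{\otimes2}$, then $d=\sqrt2$ and $|B_3|<d^3$, and we apply Lemma \ref{lem:cubic}.
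\end{proof}

\begin{proposition}\label{prop:Tor}
Let $V$ be small and $B=\NA(V)$. Then
$$\Hom(V,\Tor_2(B))=0=\Hom(\one,\Tor_3(B)).$$
\end{proposition}
\begin{proof}
In type (F1), $\Tor_2=V^{\otimes N}$ has self-braiding $1$, and $\Tor_3=V^{\otimes(N+1)}$ has self-braiding $c\neq1$.

In type (T1), apply the splitting functor and let $\omega=B_{2m}$. From \eqref{eq:dihedral} we have exact sequences
$$0\to\omega\to Bx\oplus By\to B_+\to0,\qquad0\to Bx\otimes x\to B\otimes x\to Bx\to0,$$
and the analogue of the second one for $y$. By induction, each simple summand of $\Tor_i$ is $x^j\omega^k$ or $y^j\omega^k$ with $j+2k=i$. Since $c_{\omega,\omega}=M(x,\omega)=M(y,\omega)=1$, its self-braiding is $(-1)^i$. Both claims follow.

In Hecke type, $\Tor_2=Z$. We have $\theta_Z=\theta^2$ and $\theta_Y=q^2\theta^2$. Since $\theta\neq\pm1$, Lemma \ref{lem:positive} (1) shows that $Z$ is isomorphic to neither $V$ nor $V^*$. This proves the first claim.

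Suppose that $Z$ is not invertible. Then $\ell\geq5$, and each $B_n$ is $V$, $Y$ or invertible. The object $\Tor_3$ is a subquotient of $B_+\otimes Z$. So it can contain $\one$ only if $Z^*\cong Y$. This would give $q^2=\pm1$, which is false.

Suppose that $Z$ is invertible. The third syzygy $\Omega^3\one=\ker(B\otimes Z\to B\otimes V)$ has Hilbert series $h(t)(1-dt+t^2)-1=t^\ell$. So it is invertible and equals $\Tor_3$. If it were $\one$, the finite tensor category ${}_B\B$ would have a periodicity class in $\Ext^3(\one,\one)$ with nonzero square. This contradicts the graded commutativity of $\Ext^*(\one,\one)$ \cite{Sua04}.

In type (T4), $M(\delta,-)$ takes the value $\zeta^n$ on the summands of $V^{\otimes n}$, where $\zeta$ has order $4$. Hence $\Tor_2=R\not\cong V$. The object $\Tor_3$ is a subquotient of $B_+\otimes R$, so it lies in degrees $4$ to $7$, and it can contain $\one$ only in degree $4$. There it equals $(R\otimes V)\cap(V\otimes R)$. By Lemma \ref{lem:cubic}, the summands of this object have monodromy $-1$ with $V$, so none is $\one$.
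\end{proof}

\section{Applications to finite tensor categories with the Chevalley property}\label{section6}
We return to the notation $\C$, $\sS$, $A$, $J$, $V$ and $a_n$ of Section \ref{section4}.

\subsection{Representation types}
\begin{lemma}\label{lem:bound}
If some $a_n\geq2$, then $\C$ is not of finite type. If some $a_n>2$, then $\C$ is wild.
\end{lemma}
\begin{proof}
Put $A_n=J^n/J^{n+1}$. The matrix $N$ of $A_n\otimes-$ on $\sS$ has a positive eigenvector with eigenvalue $a_n$. So there is a positive integer vector $v$ with $Nv=2v$ if $a_n=2$, and with $Nv>2v$ in every entry if $a_n>2$. Let $M\in\sS$ have multiplicity vector $v$, and put $P=(A/J^{n+1})\otimes M$.

The subobjects $U\cong M$ of $A_n\otimes M\subset P$ form a product of Grassmannians of dimension $\langle v,Nv-v\rangle$. An isomorphism $P/U\cong P/U'$ lifts to an automorphism of $P$. This acts on $A_n\otimes M$ through the induced automorphism of the top $M$. Scalars fix every $U$, so each isomorphism class in the family $\{P/U\}$ has dimension at most $\langle v,v\rangle-1$.

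The difference of the two dimensions is at least $\langle v,Nv-2v\rangle+1>0$. So there are infinitely many isomorphism classes of one length. If $a_n>2$, replace $v$ by $rv$. The difference grows quadratically in $r$ while the length grows linearly, so $\C$ is wild by (R5).
\end{proof}

\begin{proposition}\label{prop:types}
Let $V$ be a small object of a braided fusion category $\B$. Then $B=\NA(V)$ is of finite type in cases {\rm(F1)--(F3)} and tame in cases {\rm(T1)--(T4)}.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:finite} (1), the modules $B\otimes X$ with $X$ simple are projective and injective, and their socle is their top-degree component. In type (F1) they are uniserial, so (R1) applies. In type (F2), every other indecomposable module is killed by $B_2$. It is thus a module over $\one\oplus V$, whose separated quiver has spectral radius $d<2$, and (R1) applies again. Type (T1) follows from \eqref{eq:dihedral} and (R2).

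For the other types we first trivialize some invertible objects. Let $\omega$ be an invertible summand of $V^{\otimes s}$. Let $g$ be invertible with $c_{g,g}=M(g,\omega)=1$; we take $g=\one$ unless we say otherwise. Choose a root of unity $\xi$ with $\xi^{s^2}c_{\omega,\omega}=1$. Choose $n$ divisible by the order of $\xi$ and by $s$ times the order of $\omega$. Form $\B\boxtimes\Vect_{\mathbb Z/n}$, with braiding $\xi^{ij}$ on the second factor, and write $X(i)$ for $X$ placed in degree $i$. De-equivariantize by the group generated by $\omega(s)$ and $g(0)$.

The algebra $\bigoplus B_i(i)$ becomes an algebra $\overline B$ in a $\mathbb Z/s$-graded fusion category, generated by an object $\overline V$ of degree $1$. By the choice of $n$, the only elements of degree $0$ in the group are the powers of $g$. By Lemma \ref{lem:transfer}, $B$ has the type of the basic algebra $\Lambda$ of ${}_{\overline B}\langle\overline V\rangle$. The quiver of $\Lambda$ has $[\overline V\otimes X:X']$ arrows from $X$ to $X'$.

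\smallskip\noindent$\bullet$ Types (F3) and (T2). Take $\omega=Z$ and $s=2$. Then $\overline V$ is self-dual. The quiver is the double of a connected bipartite graph of spectral radius $d$. This graph is $A_4$ in type (F3), and $A_5$ or $D_4$ in type (T2). The relation $\one\to\overline V\otimes\overline V$ is a coevaluation. So at each vertex it involves every $2$-cycle with a nonzero coefficient. On a tree these coefficients can be normalized by rescaling arrows and relations. Thus $\Lambda$ is the preprojective algebra, and (R3) applies.

\smallskip\noindent$\bullet$ Type (T4). Take $\omega=\delta$ and $s=2$. The simple objects are $\one$, $\overline V$ and an invertible object of order $2$. We have $\overline R\cong\overline V$, and $\overline B_4\cong\one$ by Lemma \ref{lem:cubic} (3). So $\Lambda$ has the quiver of (R4), with one cubic relation parallel to each arrow. A monomial relation would put a path of length $2$ in the socle. Hence the relations are
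$$ax=\mu_1ay,\quad xa^*=\mu_2ya^*,\quad bx=\mu_3by,\quad xb^*=\mu_4yb^*,$$
with all $\mu_i\neq0$. Since $\overline B_4\cong\one$, there are nonzero paths of length $4$ from $1$ to $1$ and from $3$ to $3$, but none from $1$ to $3$. This means $\mu_1=\mu_2$, $\mu_3=\mu_4$ and $\mu_1\neq\mu_4$. Rescaling $b$ gives $\Lambda\cong A_1(\mu)$ with $\mu\neq0,1$, which is tame by (R4).

\smallskip\noindent$\bullet$ Type (T3). Put $\omega=B_3$. The Hecke algebra on three strands is semisimple at $q$, so
$$V\otimes Y\cong\omega\oplus T,\qquad V\otimes Z\cong\omega'\oplus T,$$
where $T$ is the image of a primitive idempotent of its two-dimensional representation. Comparing dimensions shows that $\omega'$ is invertible. Hence $Y\cong V^*\otimes\omega$ and $Z\cong V^*\otimes\omega'$, and $g=\omega'\otimes\omega^{-1}$ is not $\one$.

Write $V\otimes V^*=\one\oplus W$, where $W$ is simple and $|W|=3$. Then $T\cong W\otimes\omega\cong W\otimes\omega'$, so $g$ fixes $W$. In the Grothendieck ring,
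$$V^2V^*=(V^*)^2(\omega+\omega')=V(2+g+g^{-1}),$$
so $VW=V(1+g+g^{-1})$. This element is fixed by $g$, and $V$ has trivial stabilizer. Hence $g^3=\one$. By \eqref{eq:stab}, $c_{g,g}=M(g,W)^{-1}=1$. Also $M(g,\omega)=M(g,V)^3=1$. So the construction applies to $\omega$, $g$ and $s=3$.

Now $\overline W$ is a sum of three invertible objects, and
$$\overline V\otimes\overline V\cong2\overline V{}^*,\qquad\overline V\otimes\overline V{}^*\cong\bigoplus_{k\in K}k,$$
where $K$ is a group of order $4$. The quiver has arrows $\overline V{}^*\to k\to\overline V$ for $k\in K$, and two arrows $\overline V\to\overline V{}^*$. Give these two arrows degree $1$ and the others degree $0$. The relations are homogeneous, and every path of length $3$ has degree $1$. So $\Lambda=\Lambda_0\oplus\Lambda_1$ is self-injective with socle in degree $1$. A Frobenius form supported in degree $1$ identifies $\Lambda$ with a twisted trivial extension of $\Lambda_0$.

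In $\Lambda_0$, the four paths from $\overline V{}^*$ to $\overline V$ span a space of dimension $[\overline Y\otimes\overline V{}^*:\overline V]=2$. Right multiplication by $K$ and the action of the dual group give automorphisms of $\Lambda$ fixing these two vertices. The former permute $K$ transitively, and the latter permute $K\setminus\{\one\}$ cyclically. So the four paths are permuted $2$-transitively up to scalars, and they must be pairwise independent. Thus $\Lambda_0$ is canonical of type $(2,2,2,2)$, and $\Lambda$ is tame by (R4).
\end{proof}

\subsection{The classification}
\begin{theorem}\label{thm:main}
Let $\k$ be algebraically closed of characteristic $0$. Let $\C$ be a non-semisimple finite tensor category over $\k$ with the Chevalley property, with invariant $(\sS,V)$. The following are equivalent:
\begin{itemize}
\item[(1)] $\C$ is not wild;
\item[(2)] $V$ is small, $a_2\leq2$ and $a_3\leq2$;
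\item[(3)] $V$ is small and $\C$ is tensor equivalent to ${}_{\NA(V)}\sS$.
\end{itemize}
In this case $\C$ is of finite type for {\rm(F1)--(F3)} and tame for {\rm(T1)--(T4)}. Moreover, $(\sS,V)\mapsto{}_{\NA(V)}\sS$ is a bijection from the equivalence classes of pairs of a fusion category $\sS$ and a small object $V\in\Z(\sS)$ to the tensor equivalence classes of non-semisimple, non-wild finite tensor categories with the Chevalley property.
\end{theorem}
\begin{proof}
Put $B=\gr A$, and assume (1). By Lemma \ref{lem:bound}, all $a_n\leq2$. A section $V\to J$ induces a surjection $T(V)\to A/J^3$. Its kernel is generated by $V^{\otimes3}$ and the quadratic relations of $B$. So $A/J^3\cong B/B_{\geq3}$ as algebras, and this algebra is not wild. By Proposition \ref{prop:small}, $V$ is small.

Assume (2). Then $B=\NA(V)$ by Proposition \ref{prop:small}. Proposition \ref{prop:Tor}, applied to the small object $V^*$, verifies the hypotheses of Proposition \ref{prop:rigid}. This gives (3).

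The implication (3)$\Rightarrow$(1) and the assertion on types follow from Proposition \ref{prop:types} and Lemma \ref{lem:transfer}. Finally, $\NA(V)$ is finite for every small $V$, and ${}_{\NA(V)}\sS$ has invariant $(\sS,V)$. This gives the bijection.
\end{proof}

\begin{corollary}
A finite tensor category with the Chevalley property is of finite representation type if and only if $a_1<2$ and $a_2<2$.
\end{corollary}
\begin{proof}
Necessity is Lemma \ref{lem:bound}. Conversely, if $a_1\leq1$, then $V$ is zero or of type (F1), and all $a_n\leq1$. If $1<a_1<2$, then $a_2<2\leq a_1^2$. By Lemmas \ref{lem:split} and \ref{lem:Hecke}, $V$ has type (F2) or (F3) and $\gr A=\NA(V)$. In both cases Theorem \ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:coquasi}
Let $H$ be a finite-dimensional non-cosemisimple coquasi-Hopf algebra with the dual Chevalley property.
\begin{itemize}
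\item[(1)] $H$ and $\gr H$ have the same corepresentation type. If this type is finite or tame, then $H$ is twist equivalent to $\gr H$.
\item[(2)] $H$ is tame if and only if its comodule category is tensor equivalent to ${}_{\NA(V)}\sS$, where $\sS$ is the comodule category of $H_0$ and $V$ has type {\rm(T1)} or {\rm(T3)}.
\end{itemize}
In particular, every lifting of the algebra $M(n,s,q)$ of \cite{HLY11} is twist equivalent to $M(n,s,q)$.
\end{corollary}
\begin{proof}
The comodule categories of $H$ and $\gr H$ have the same invariant $(\sS,V)$, which is determined by $H_0$ and the Majid bimodule $H_1/H_0$. They also have the same numbers $a_n=\dim(H_n/H_{n-1})/\dim H_0$. By Theorem \ref{thm:main}, they are either both wild or tensor equivalent. In the latter case $H$ and $\gr H$ are twist equivalent by \cite[Theorem 2.2]{NS08}. For (2), note that (T1) and (T3) are the only tame types with $|V|$ an integer.
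\end{proof}

\begin{example}\label{ex:existence}\rm
All seven types occur. Types (F1) and (T1) occur over pointed categories. For the others, recall that a braided fusion category embeds in its center. Replacing $V$ by $V(1)\in\B\boxtimes\Vect_{\mathbb Z/n}$, as in the proof of Proposition \ref{prop:types}, multiplies $c$ by any chosen root of unity.

Take the standard object $V$ of the $\mathfrak{sl}_2$ fusion category at level $\ell-2$, where $\ell\geq4$. Then $V\otimes V=\one\oplus X$. Rescaling so that $c|_X=-1$ gives (F2) for every $\ell$. Rescaling so that $c|_{\one}=-1$ gives (F3) for $\ell=5$ and (T2) for $\ell=6$. For $\ell=4$, a suitable rescaling gives (T4). In types (F2) and (F3) the projective cover of $V$ has second layer $V\otimes V$, so these representation-finite categories are not Nakayama.

The standard object of the $\mathfrak{sl}_3$ fusion category at level $3$ has dimension $2$, and its square is a sum of two simple objects of dimension $2$. Rescaling gives (T3). This category is integral, so we obtain tame coquasi-Hopf algebras $H$ with $\dim H=6\dim H_0$.
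\end{example}

\subsection{Some remarks}
\begin{itemize}
\item[(1)] Theorem \ref{thm:main} fails in characteristic $p$. The representation categories of $\mathbb Z/p$ and $\mathbb Z/p^2$ are inequivalent, although both are of finite type with invariant $(\Vect,\k)$.
\item[(2)] In types (F1) and (T1), the proof of Proposition \ref{prop:small} shows that the inequalities in Theorem \ref{thm:main} (2) are automatic. For the other types we have not decided this. It is a case of the problem of generation in degree one, and a counterexample would be wild.
\item[(3)] Proposition \ref{prop:rigid} also applies to wild categories, but we do not know whether its vanishing hypotheses always hold.
\end{itemize}

\end{document}
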